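# Newton's single-impact problem: the planar solution, and the necessity of walls in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Newton's problem of minimal resistance for planar bodies of any prescribed height, assuming only the single impact condition. The minimum is attained by a Lipschitz profile. In higher dimensions, Plakhov solved the single-impact problems using Besicovitch-type surfaces with vertical walls. We prove that his values cannot be approached without walls. In particular, the least resistance of Lipschitz hollows is strictly greater than 1/2 in every dimension, although the excess tends to zero at least exponentially with the dimension. In the planar case, our starting point is an envelope form of the slope-sorting argument of Akopyan and Plakhov.

## 1. Problems and results

Let $\Omega\subset\mathbb R^d$ be a bounded domain with $|\partial\Omega|=0$. Put
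$$f(s)=\frac1{1+s^2},\qquad k(s)=\frac{1-s^2}{2s},\qquad R(u)=\frac1{|\Omega|}\int_\Omega f(|\nabla u|)\,dx .$$
A vertically falling particle that hits a slope of size $s$ leaves along a ray of slope $k(s)$. An almost everywhere differentiable function $u$ satisfies the *single impact condition* if, for almost every $x$,
$$u(x-t\nabla u(x))\le u(x)+\tfrac t2\bigl(1-|\nabla u(x)|^2\bigr)\tag{SIC}$$
for all $t\ge0$ for which the left side is defined. One minimizes the resistance $R$ over two classes.

* **Bodies of height $M$** (Buttazzo, Ferone and Kawohl [BFK]): functions $u:\Omega\to[0,M]$ satisfying SIC, with $\Omega$ convex.
* **Hollows** (Comte and Lachand-Robert [CL2]): functions $u:\overline\Omega\to(-\infty,0]$ satisfying SIC and vanishing on $\partial\Omega$.

These functions may have jumps, which represent vertical walls. Call $u$ **wall-free** if it is continuous on its domain and locally Lipschitz in $\Omega$.

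### Best previous results

* For concave bodies on $(-1,1)$, the classical minimum is $1-M/2$ for $M\le1$ and $f(M)$ for $M\ge1$.
* Comte and Lachand-Robert [CL1] treated radial bodies over a disc, where parabolic arcs already appear. Mainini, Monteverde, Oudet and Percivale [MMOP] solved the planar and radial problems in the subclass of $q$-concave profiles.
* For $d=2$, Plakhov [P2] proved that the infimum over bodies is
$$P(\Omega,M)=\frac1{2|\Omega|}\int_\Omega\Bigl(1-\frac{M}{\sqrt{M^2+\rho(x)^2}}\Bigr)dx,\qquad \rho(x)=\operatorname{dist}(x,\partial\Omega).$$
* For $d\ge2$, the infimum over hollows is $1/2$ ([P1] and the appendix of [AP]).
* For $d=1$, Akopyan and Plakhov [AP] proved that an optimal hollow is
$$\varphi(x)=\tfrac14\bigl((|x|+1)^2-4\bigr),\qquad R(\varphi)=m:=\tfrac\pi2-2\arctan\tfrac12\approx0.6435 .$$
They also found the optimal radial hollows, whose excess over $1/2$ is of order $1/d$.

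Plakhov's constructions need two horizontal dimensions, and they use walls. This leaves two questions. What is the minimum for planar bodies? Can his values be approached without walls?

To my knowledge both were open, and the only known lower bound for wall-free hollows with $d\ge2$ was the trivial $1/2$. I cite the literature from memory. The proofs below use only textbook results.

### New results

Define $p_*\approx1.690$ by $1+p_*^2=(3+\sqrt{9-8m})/(2m)$, and put $\lambda=-f'(p_*)\approx0.2273$. The tangent to $f$ at $p_*$ then passes through $(0,m)$. Set
$$\Phi(p)=\begin{cases}m-\lambda p,&0\le p\le p_*,\\ f(p),&p\ge p_*.\end{cases}$$

**Theorem 1.** For every $M>0$, the minimum of $R$ over all bodies of height $M$ on $(-1,1)$ is $\Phi(M)$. It is attained by a wall-free body.

Let $\mu_d$ be the infimum of $R$ over wall-free hollows. It does not depend on $\Omega$ (see §3).

**Theorem 2.** For every $d\ge2$,
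$$\frac12+(2d)^{-20(d+1)^3}\ \le\ \mu_d\ \le\ \frac12+2^{-d-1}.$$

**Theorem 3.** Let $d\ge2$, and let $I(\Omega,M)$ be the infimum over wall-free bodies. Then $I(\Omega,M)>P(\Omega,M)$ for every $M>0$. As $M\to0$, we have $I(\Omega,M)\to\mu_d$, whereas $P(\Omega,M)\to1/2$.

Thus walls give no advantage in the plane, while in three-dimensional space both problems have a Lavrentiev gap. I do not determine $\mu_d$ exactly. The upper bound is of interest for large $d$; for $d=2$, known examples already give less than $0.6$.

### Method

The key idea of [AP] is that sorting the edges of a profile by slope preserves SIC, after which the profile can be compared with confocal parabolas. We express the sorting through an envelope with a prescribed slope bound. In this form it applies to tilted hollows and to descending rays, which gives Theorem 1. In higher dimensions, using $d+1$ Lipschitz envelopes, in increasing order of slope, gives the lower bound in Theorem 2.

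I also borrow F. Riesz's rising-sun argument, the reduction to the convex hull (compare [PA]), the touching-and-covering scheme of elliptic regularity theory, and iterated lamination.

## 2. The planar problem

The function $f$ is convex on $[1/\sqrt3,\infty)$ and is at least $3/4>m$ on $[0,1/\sqrt3]$. Hence $\Phi$ is convex and decreasing, and $\Phi\le f$.

In the next two lemmas, $u$ is bounded and upper semicontinuous on $[a,b]$ and satisfies SIC. Its graph lies on or below the chord joining its endpoints, and this chord has slope $-p$.

**Lemma 1 (sorting inequality).** For every $s>0$,
$$\frac1{b-a}\int_{\{|u'|\ge s\}}\bigl(|u'|+k(s)\bigr)dx\le (k(s)+p)_++(k(s)-p)_+ .$$

*Proof.* Write $k=k(s)$ and consider the nonincreasing function
$$g(x)=\max_{x\le y\le b}\,(u(y)-ky).$$
Suppose that $u'(x)\le-s$ and that SIC holds at $x$. Since $k(\cdot)$ is decreasing, $u(y)\le u(x)+k(y-x)$ for all $y\ge x$. So $g(x)=u(x)-kx$.

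Since $g(y)\ge u(y)-ky$ everywhere, we get $-g'(x)=|u'(x)|+k$ at almost every such $x$. Therefore
$$\int_{\{u'\le-s\}}(|u'|+k)\,dx\le g(a)-g(b)\le(b-a)(k+p)_+ ,$$
where the last step uses that $u$ lies below its chord. Reflecting $x\mapsto-x$ gives the corresponding bound on $\{u'\ge s\}$, with $-p$ in place of $p$. ∎

For $p=0$ and $s\le 1$, the last display says that if the steepest descending edges are placed first, their rays still clear the opposite rim. This is the sorting step of [AP].

**Lemma 2.** We have $\displaystyle\frac1{b-a}\int_a^b f(|u'|)\,dx\ge\Phi(|p|)$.

*Proof.* By reflection, assume $p\ge0$. We integrate Lemma 1 against a suitable weight. For $s\ge\alpha\ge1/2$ put
$$A(s)=\frac1{1+s^2}\int_\alpha^s\frac{4\tau^2\,d\tau}{(1+\tau^2)^2}.$$
Since $s+k(s)=(1+s^2)/(2s)$, differentiation gives
$$(s+k(s))A'(s)+A(s)=-f'(s).\tag{1}$$
So $A'$ has the sign of
$$Z_\alpha(s)=\frac{2s}{1+s^2}-\int_\alpha^s\frac{4\tau^2\,d\tau}{(1+\tau^2)^2}.$$
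We have $Z_\alpha(\alpha)>0>Z_\alpha(\infty)$ and $Z_\alpha'(s)=(2-6s^2)/(1+s^2)^2$. Thus $Z_\alpha$ has a unique zero $\beta=\beta(\alpha)>\alpha$. Moreover $A'\ge0$ on $[\alpha,\beta]$, and $A(\beta)=-f'(\beta)$. Also $\beta>1$: the integrand is at most $1$, so $Z_\alpha(1)\ge1/2$ when $\alpha<1$.

For $s\ge0$ define
$$H(s)=\int_\alpha^\beta \mathbf 1_{\{\sigma\le s\}}\,(s+k(\sigma))A'(\sigma)\,d\sigma .$$
The integrand is nonnegative. We claim that
$$f(s)+H(s)\ge f(\alpha),\quad\text{with equality on }[\alpha,\beta].\tag{2}$$
For $s\le\alpha$, we have $H=0$ and $f(s)\ge f(\alpha)$. On $[\alpha,\beta]$, (1) gives $H'=-f'$. For $s>\beta$, convexity gives $H'(s)=-f'(\beta)\ge-f'(s)$. This proves (2).

By (2), Tonelli's theorem and Lemma 1,
$$\frac1{b-a}\int_a^b f(|u'|)\,dx\ge L_\alpha(p):=f(\alpha)-\int_\alpha^\beta\bigl[(k(\sigma)+p)_++(k(\sigma)-p)_+\bigr]A'(\sigma)\,d\sigma .$$
The function $L_\alpha$ is concave. We compute two of its values.

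First, $-\beta<k(\sigma)\le3/4<\beta$ on $[\alpha,\beta]$. Hence
$$L_\alpha(\beta)=f(\alpha)-H(\beta)=f(\beta).\tag{3}$$

Second, take $\alpha=1/2$ and $u=\varphi$, so that $p=0$. The values of $|\varphi'|$ are uniformly distributed on $[1/2,1]$, where (2) is an equality. Lemma 1 is also an equality for $\varphi$ when $s\ge1/2$. Indeed, both sides vanish for $s\ge1$, and for $1/2\le s\le1$ the left side is $2\int_s^1(\tau+k(s))\,d\tau=2k(s)$. Hence
$$L_{1/2}(0)=R(\varphi)=2\int_{1/2}^1f=m.\tag{4}$$

Let $\beta_0=\beta(1/2)$. By (3) and (4), the concave function $L_{1/2}-\Phi$ is nonnegative at $0$ and at $\beta_0$. This proves the lemma for $p\le\beta_0$.

If $p>\beta_0$, then $Z_{1/2}(p)<0<Z_p(p)$. So $p=\beta(\alpha)$ for some $\alpha\in(1/2,p)$, and (3) gives $L_\alpha(p)=f(p)\ge\Phi(p)$. ∎

### Proof of Theorem 1

*Lower bound.* Replace the body $u$ by its upper semicontinuous envelope on $[-1,1]$. This preserves the value and the derivative at each point of differentiability. It also preserves SIC, which bounds $u$ by an affine function on one side of the point.

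Let $\hat u$ be the least concave majorant of $u$. It is continuous and takes values in $[0,M]$, so $\int|\hat u'|\le2M$. The contact set $\{u=\hat u\}$ is closed and contains $\pm1$, and $u'=\hat u'$ almost everywhere on it. On each complementary interval $\hat u$ is affine, so Lemma 2 applies there. Summing and using Jensen's inequality,
$$R(u)\ge\frac12\int_{-1}^1\Phi(|\hat u'|)\,dx\ge\Phi\Bigl(\frac12\int_{-1}^1|\hat u'|\,dx\Bigr)\ge\Phi(M).$$

*Attainment.* For $M\ge p_*$, take $u=M(1-|x|)$.

For $M<p_*$, put $c=1-M/p_*$ and take $u=p_*(1-|x|)$ for $c\le|x|\le1$. On $[-c,c]$, hang from the level $M$ a row of $n$ copies of the graph of $\varphi$, each scaled by $c/n$. Choose $n$ so that their depth $3c/(4n)$ is at most $M$.

Rays from the straight sides escape because $k(s)>-s$. A ray from a parabolic arc passes above its own convex cell to the focus, which is the opposite rim of that cell. Afterwards it stays above the level $M$. So SIC holds, and
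$$R(u)=cm+(1-c)f(p_*)=m-\lambda M.\qquad∎$$

## 3. The lower bound in Theorem 2

Let $u$ be a wall-free hollow, extended by zero to $\mathbb R^d$. If $\nabla u(x)\ne0$, then $u(x)<0$, and applying SIC where the ray passes over $\partial\Omega$ gives $|\nabla u(x)|<1$. It follows that the extension is 1-Lipschitz and satisfies SIC for all $t\ge0$.

Finitely many disjoint small homothetic copies of $\overline\Omega$ fill any other domain up to arbitrarily small measure. Placing a scaled copy of $u$ on each gives a wall-free hollow, because lowering a graph elsewhere cannot obstruct a ray. Hence $\mu_d$ is independent of $\Omega$, and it is approached by arbitrarily shallow hollows.

We will show that if nearly all reflected rays are nearly horizontal, then $\mathbb R^d$ contains $d+1$ almost orthogonal unit vectors.

### Constants

Put
$$q=\frac1{4d^2},\qquad \kappa_j=q^{\,d+2-j}\quad(1\le j\le d+1),\qquad \kappa=\kappa_1,$$
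$$\delta=\kappa^7,\qquad \tau=10^{-d}\kappa^{2d+2},\qquad \Lambda=\frac2\tau\Bigl(\frac{10}\delta\Bigr)^d.$$
Note that $q\le1/16$ and $\kappa\le q/256$.

Let $G$ be the set of points of $\Omega$ at which $u$ is differentiable, SIC holds, and $|\nabla u|^2\ge1-2\kappa^4$. Then
$$u(z-t\nabla u(z))\le u(z)+\kappa^4t\qquad(z\in G,\ t\ge0).\tag{5}$$
Let $E=\Omega\setminus G$. We have $f(|\nabla u|)\ge1/2$ on $G$, and $f(|\nabla u|)\ge(1+\kappa^4)/2$ almost everywhere on $E$. So
$$R(u)\ge\frac12+\frac{\kappa^4}2\,\frac{|E|}{|\Omega|}.\tag{6}$$
For a ball $B$, write $D(B)=|E\cap B|/|B|$.

### Envelopes

Define the $\kappa_j$-Lipschitz function
$$u_j(x)=\min_y\bigl(u(y)+\kappa_j|x-y|\bigr).$$
Let $x\in G$ and let $y$ be a minimizer. Then $y\neq x$, because $|\nabla u(x)|>\kappa_j$. Put $r=|x-y|$ and $e=(x-y)/r$. We call $B(y,\delta r)$ a **$j$-ball with direction $e$, generated by $x$**.

Minimality gives $u(y+h)\ge u(y)+\kappa_j(r-|re-h|)$ for all $h\in\mathbb R^d$. Consequently
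$$u(y+h)\ge u(y)-\kappa_j|h|,\tag{7}$$
$$u(y+h)\ge u(y)+\kappa_j\Bigl(e\cdot h-\frac{|h|^2}{2r}\Bigr).\tag{8}$$
Also $u(y)\le u(x)-\kappa_jr\le-\kappa r$. So $u<0$ on every $j$-ball, and every $j$-ball lies in $\Omega$.

**Lemma 3.** If $B$ is a $j$-ball with direction $e$, then $\nabla u\cdot e\ge-\kappa^2$ on $G\cap B$.

*Proof.* Let $B=B(y,\delta r)$, $z\in G\cap B$ and $\xi=\nabla u(z)$. By (5) and the Lipschitz bound,
$$u(y-t\xi)\le u(y)+\kappa^4t+2\delta r.$$
Comparing with (8) for $h=-t\xi$ gives
$$-e\cdot\xi\le\frac t{2r}+\frac1\kappa\Bigl(\kappa^4+\frac{2\delta r}t\Bigr).$$
For $t=2\kappa^3r$, the right side is $3\kappa^3\le\kappa^2$. ∎

**Lemma 4.** Let $v$ be 1-Lipschitz on $\mathbb R^d$, let $|w|\le1$ and $b\le1/2$, and let $B=B(y,10t)$. If $v(y)-v(y-tw)\le bt$, then the set
$$X=\{z\in B(y,2t):\ \nabla v(z)\cdot w\le b+4\kappa^2\}$$
has measure at least $\tau|B|$.

*Proof.* Choose $a\in B(0,\kappa^2t)$ and $s\in[0,t]$ uniformly and independently, and let $z=y+a-sw$. Then $z\in B(y,2t)$, and its probability density is at most $1/|B(0,\kappa^2t)|$. Integrating in $s$,
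$$\mathbb E[\nabla v(z)\cdot w]=\tfrac1t\,\mathbb E[v(y+a)-v(y+a-tw)]\le b+2\kappa^2 .$$
Let $\theta$ be the probability that $z\in X$. The left side is at least
$$-\theta+(1-\theta)(b+4\kappa^2)\ge b+4\kappa^2-2\theta.$$
So $\theta\ge\kappa^2$, and $|X|\ge\kappa^2|B(0,\kappa^2t)|=\tau|B|$. ∎

**Lemma 5.** Let $B$ be a $j$-ball with direction $e$, contained in an $i$-ball with direction $e'$. If $D(B)<\tau$, then $e\cdot e'\ge-2q$.

*Proof.* Write $B=B(y,\delta r)$ and $t=\delta r/10$. If $e\cdot e'<-2q$, then (8) gives
$$u(y)-u(y-te')\le\kappa_jt\,(-2q+\delta/20)\le-\kappa qt\le-6\kappa^2t.$$
By Lemma 4, $\nabla u\cdot e'\le-2\kappa^2$ on a subset of $B$ of measure at least $\tau|B|$. By Lemma 3 for the $i$-ball, this subset lies in $E$. This contradicts $D(B)<\tau$. ∎

**Lemma 6.** Let $X\subset G$ have positive measure. Suppose each $x\in X$ generates a $j$-ball $B_x$ contained in a fixed open set $W$. Then, for some $x\in X$,
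$$D(B_x)\le\Bigl(\frac{10}\delta\Bigr)^d\frac{|E\cap W|}{|X|}.$$

*Proof.* Let $\delta r_x$ be the radius of $B_x$. These radii are bounded, and $B_x\subset B(x,2r_x)$. Vitali's covering lemma gives countably many disjoint balls $B(x,2r_x)$ whose fivefold enlargements cover $X$. The corresponding balls $B_x$ satisfy
$$\sum|B_x|\ge(\delta/10)^d|X|,\qquad \sum|E\cap B_x|\le|E\cap W|.$$
So one of them satisfies the stated bound. ∎

**Lemma 7.** Let $j\le d$, let $B$ be a $j$-ball with $D(B)\le\tau/2$, and let $|w|\le1$. There is a $(j+1)$-ball $B'\subset B$, with direction $e'$, such that
$$e'\cdot w\le2q,\qquad D(B')\le\Lambda D(B).$$

*Proof.* Write $B=B(y,10t)$ and $v=u_{j+1}/\kappa_{j+1}$. By (7) and the triangle inequality, $u_{j+1}(z)\ge u(y)-\kappa_j|z-y|$ for all $z$. Also $u_{j+1}(y)\le u(y)$. Hence $v(y)-v(y-tw)\le qt$.

Let $X$ be the set of $x\in G\cap B(y,2t)$ at which $v$ is differentiable and $\nabla v(x)\cdot w\le2q$. Lemma 4 and the bound $D(B)\le\tau/2$ give $|X|\ge\tau|B|/2$.

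Let $x\in X$ generate the $(j+1)$-ball $B(y',\delta r')$ with direction $e'$. The function $z\mapsto u(y')/\kappa_{j+1}+|z-y'|$ touches $v$ from above at $x$. So $e'=\nabla v(x)$, and $e'\cdot w\le2q$.

By (7) and the minimality of $y'$,
$$u(y)-\kappa_j(r'+|x-y|)+\kappa_{j+1}r'\le u(y')+\kappa_{j+1}r'\le u(y)+\kappa_{j+1}|x-y|.$$
Thus $r'\le\frac{1+q}{1-q}|x-y|\le4t$, and $B(y',\delta r')\subset B(x,2r')\subset B$. Now apply Lemma 6 with $W=B$. ∎

### Conclusion of the proof

Suppose that $|E|/|\Omega|\le\frac12\Lambda^{-d-1}$. Then $|G|\ge|\Omega|/2$. Lemma 6, with $X=G$ and $W=\Omega$, gives a 1-ball $B_1$ with $D(B_1)\le\tau\Lambda|E|/|\Omega|$.

Given $B_1,\dots,B_j$ with directions $e_1,\dots,e_j$, apply Lemma 7 to $B_j$ with $w=(e_1+\dots+e_j)/j$. This produces balls $B_1\supset\dots\supset B_{d+1}$, since at every stage
$$D(B_j)\le\tau\Lambda^j|E|/|\Omega|\le\tau/2.$$

By construction, $\sum_{i\le j}e_{j+1}\cdot e_i\le2qj$. By Lemma 5, each term of this sum is at least $-2q$. Therefore
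$$|e_{j+1}\cdot e_i|\le2q(2j-1)<1/d\qquad(1\le i\le j\le d).$$
The Gram matrix of the unit vectors $e_1,\dots,e_{d+1}$ is thus strictly diagonally dominant, hence invertible. This is impossible in $\mathbb R^d$.

So $|E|/|\Omega|>\frac12\Lambda^{-d-1}$. Since $\Lambda=2\cdot100^d\kappa^{-9d-2}\le\kappa^{-10d-2}$, inequality (6) gives
$$R(u)-\tfrac12\ge\kappa^{5+(10d+2)(d+1)}\ge\kappa^{10(d+1)^2}=(2d)^{-20(d+1)^3}.\qquad∎$$

## 4. The upper bound in Theorem 2

We cut successively finer grooves, one coordinate at a time. The slope already present helps rays escape from the next family of grooves, which can therefore be steeper.

Fix $0<c<1/(2^d+1)$. Put $S_j=(2^j-1)c$ and $a_j=\sqrt{2^{j-1}c}$, so that
$$a_j^2=S_{j-1}+c,\qquad S_j=a_1^2+\dots+a_j^2.$$
Take $\sigma>0$ so small that
$$c+(d+1)\sigma\le\tfrac12(1-S_d),\qquad \sqrt{S_{d-1}}+\sigma\le\sqrt{S_d}.\tag{9}$$

We construct continuous piecewise affine functions $v_j\le0$, compactly supported in $\Omega$, and open sets $U_j\subset\Omega$, with the following properties.

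1. $|\Omega\setminus U_j|\le j\sigma$, and $|\nabla v_j|^2\le S_d$ almost everywhere.
2. On $U_j$, the function $v_j$ is locally affine with gradient $(\pm a_1,\dots,\pm a_j,0,\dots,0)$. If $x\in U_j$, $|\zeta|\le1$, and $\zeta$ agrees with $\nabla v_j(x)$ in its first $j$ coordinates, then
$$v_j(x-t\zeta)\le v_j(x)+(c+j\sigma)t\qquad(t\ge0).\tag{10}$$
3. For almost every $x$ and all $t\ge0$, we have $v_j(x-t\nabla v_j(x))\le v_j(x)+(c+(j+1)\sigma)t$.

Start with $v_0=0$ and $U_0=\Omega$. Given stage $j-1$, choose a finite union $V$ of open coordinate cubes with $\overline V\subset U_{j-1}$ and $|U_{j-1}\setminus V|<\sigma/2$. Fix $0<\ell<\operatorname{dist}(V,U_{j-1}^c)$. Set
$$v_j=v_{j-1}-\psi,\qquad \psi(x)=\min\{a_j\operatorname{dist}(x_j,h\mathbb Z),\ \sigma\operatorname{dist}_\infty(x,V^c)\},$$
where $\operatorname{dist}_\infty$ is distance in the maximum norm. Let $U_j$ consist of those $x\in V$ for which the first term is strictly smaller and $x_j\notin\frac h2\mathbb Z$. Choose $0<h\le\sigma\ell$ so small that $|V\setminus U_j|<\sigma/2$.

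On $U_j$ the gradient has the required form. Almost everywhere on $V\setminus U_j$ we have $|\nabla\psi|\le\sigma$, and almost everywhere off $V$ we have $\nabla\psi=0$. With (9), this gives property 1.

Now let $x\in V$. Let $|\zeta|\le1$, with $\zeta$ agreeing with $\nabla v_{j-1}(x)$ in its first $j-1$ coordinates and $|\zeta_j|\le a_j$. We check (10) for these $x$ and $\zeta$.

* For $t\le\ell$, the function $v_{j-1}$ is affine along the segment, so
$$v_j(x-t\zeta)-v_j(x)\le(-S_{j-1}+a_j^2+\sigma)t=(c+\sigma)t.$$
* For $t\ge\ell$, use (10) at stage $j-1$ together with $0\le\psi\le h\le\sigma t$.

This proves property 2, and property 3 on $U_j$. On $V\setminus U_j$, take $\zeta=\nabla v_{j-1}(x)$. Almost everywhere there, $\zeta$ differs from $\nabla v_j(x)$ by at most $\sigma$, and $v_j$ is 1-Lipschitz, so property 3 follows. Off $V$, property 3 is inherited because $v_j\le v_{j-1}$ everywhere, with equality off $V$.

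By properties 1 and 3 and by (9), $v_d$ is a wall-free hollow. Its resistance is at most $(1+S_d)^{-1}+d\sigma/|\Omega|$. Letting $\sigma\to0$ and then $c\to1/(2^d+1)$ gives
$$\mu_d\le\frac{2^d+1}{2^{d+1}}.\qquad∎$$

## 5. Proof of Theorem 3

Let $u$ be a wall-free body. At almost every $x$ with $s=|\nabla u(x)|>0$, SIC gives
$$k(s)\ge-\frac{u(x)-\min_{\overline B(x,r)}u}{r}\qquad(0<r<\rho(x)).\tag{11}$$
In particular, $k(s)\ge-u(x)/\rho(x)$. Since $f=\frac12\bigl(1+k/\sqrt{1+k^2}\bigr)$, almost everywhere
$$|\nabla u|\le1+\frac{2M}\rho,\qquad f(|\nabla u|)\ge\frac12\Bigl(1-\frac u{\sqrt{u^2+\rho^2}}\Bigr).\tag{12}$$
Thus $R(u)\ge P(\Omega,M)$.

**Strict inequality.** Suppose that $R(u_n)\to P(\Omega,M)$ for wall-free bodies $u_n$. By the second bound in (12), a subsequence tends to $M$ almost everywhere. By the first bound, it converges locally uniformly. Then (11), with $r=\rho(x)/2$, gives $\liminf f(|\nabla u_n|)\ge1/2$ almost everywhere. Fatou's lemma yields $P(\Omega,M)\ge1/2$, which is false. Hence $I>P$.

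**The limit $M\to0$.** Adding $M$ to a sufficiently shallow hollow produces a body, so $I(\Omega,M)\le\mu_d$.

Conversely, fix a small $\sigma>0$, and put $\Omega'=\{\rho>\sigma\}$ and $\vartheta=1-2\sigma$. Given a wall-free body $u$, define on the convex set $\overline{\Omega'}$
$$g_1=\vartheta(u-M),\qquad g_2=-\tfrac\sigma2\operatorname{dist}(\cdot,\partial\Omega'),\qquad v=\max(g_1,g_2).$$
Then $v\le0$, and $v=0$ on $\partial\Omega'$. For small $M$, (12) shows that $v$ is $(1-\sigma)$-Lipschitz. So $\frac12(1-|\nabla v|^2)\ge\sigma/2$. We check SIC for $v$.

* Almost everywhere on $\{v=g_2\}$, we have $|\nabla v|\le\sigma/2$, and SIC follows from the Lipschitz bound.
* Almost everywhere on $\{v=g_1\}$, we have $\nabla v=\vartheta\nabla u$. From $x$ to $x-t\nabla v(x)$, the function $g_2$ increases by at most $\sigma t/2$. By SIC for $u$, the function $g_1$ increases by at most $\frac t2\vartheta^2(1-|\nabla u|^2)\le\frac t2(1-|\nabla v|^2)$.

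So $v$ is a wall-free hollow on $\Omega'$. It equals $g_1$ outside a boundary layer of width $2M/\sigma$. Since $f(\vartheta s)\le\vartheta^{-2}f(s)$,
$$\mu_d|\Omega'|\le\vartheta^{-2}|\Omega|\,R(u)+o(1)\qquad(M\to0),$$
uniformly in $u$. Take the infimum over $u$, let $M\to0$, and then let $\sigma\to0$. This gives $\liminf_{M\to0}I(\Omega,M)\ge\mu_d$. Finally, $P(\Omega,M)\to1/2$ by dominated convergence. ∎
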